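\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,enumitem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}
\title{On the equations of the modular curve of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Klein represented the Galois resolvent of the transformation of eleventh degree by a curve of degree 20 in $\mathbb P^4$, defined by fifteen quartics, and related it to a ``curve of the $A$'' of degree 25.\footnote{F. Klein, \textit{On the eleventh degree transformation of elliptic functions}, Math. Ann. 15 (1879); translation by Y. Stone, arXiv:2105.08602.} Both models of the modular curve $X(p)$ exist for every prime $p\ge7$; they are now called the $z$-curve and the $A$-curve. My purpose here is to determine, for every $p$, the number of equations of each degree that the $z$-curve satisfies, and to construct all those of degree at most four.

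Klein later gave a system of three-term quartics through the $z$-curve for every $p$. V\'elu proved that the curve is nonsingular, and Adler and Ramanan described it as a section of a Grassmannian.\footnote{F. Klein and R. Fricke, \textit{Modulfunktionen}, Vol. 2; J. V\'elu, M\'em. Soc. Math. France 57 (1978), Th\'eor\`eme 10.6; A. Adler and S. Ramanan, \textit{Moduli of Abelian Varieties}, Lecture Notes in Math. 1644, Theorem 19.7.} The three-term quartics are not all the quartics: for $p=11$ they span only ten of the fifteen dimensions.\footnote{See L. Yang, arXiv:2409.02589, Corollary 1.2.} Even the first step towards the Hilbert function has, as far as I know, remained a conjecture. Adler and Ramanan conjectured that the linear systems defining the two curves are complete. The rank two bundle coming from the Grassmannian has also been conjectured to be stable.\footnote{Adler--Ramanan, p.~106; I. Dolgachev, \textit{Invariant stable bundles over modular curves $X(p)$}, arXiv:alg-geom/9710012, after Theorem 2.6; L. Borisov, P. Gunnells and S. Popescu, \textit{Elliptic functions and equations of modular curves}, arXiv:math/0010272, \S1.} For the $z$-curve, Ibukiyama proved projective normality when $p\le13$ and observed that it fails for $p=23$.\footnote{T. Ibukiyama, \textit{Modular forms of rational weights and modular varieties}, Abh. Math. Sem. Univ. Hamburg 70 (2000); \textit{Graded rings of modular forms of rational weights}, Res. Number Theory 6 (2020). I report these two papers from memory; nothing below depends on them.}

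I shall show that \textit{the system of the $z$-curve is always complete, while that of the $A$-curve is complete exactly when $p\not\equiv1\pmod{24}$}, and that the bundle is stable. I then go on to the higher degrees. \textit{The hypersurfaces of each degree $k\ge4$ cut out a complete system on the $z$-curve. The curve lies on no quadric. It lies on exactly $\binom{(p+1)/2}{4}$ independent quartics, which can be written down by means of Hurwitz quaternions. Its cubics correspond to newforms of level $2p$ or $2p^2$ whose $L$-function vanishes at the centre.} Such cubics exist for all large $p$, so the situation found by Klein, in which quartics are the lowest equations, occurs only finitely often. The results are collected in \S8. In \S9 I add some consequences and say what remains undecided.

\sect{\S1 The two systems of theta constants.}
Let $p\ge7$ be prime, $m=(p-1)/2$, $X=X(p)$ over $\C$, and $G=\SL_2(\F_p)$. Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, and $\chi_D$ for the quadratic character of discriminant $D$. For $a\in\F_p$ put
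\[
\theta_a=\sum_{n\equiv a\ (p)}\chi_{-4}(n)\,q^{n^2/8p},\qquad
A_a=\sum_{n\equiv a\ (p)}\chi_{12}(n)\,q^{n^2/24p}.\tag{1}
\]
Then $\theta_{-a}=-\theta_a$ and $A_{-a}=A_a$. These series span spaces $V$ and $V'$ of dimensions $m$ and $m+1$, which define the $z$-curve and the $A$-curve. For $p=11$ the $\theta_a$ are proportional, up to order and sign, to Klein's $y$.

I use the following known facts.\footnote{See the works of Klein--Fricke and V\'elu cited above, Adler--Ramanan \S24, and Dolgachev, Theorems 2.4 and 2.6.} The spaces $V$ and $V'$ are irreducible under the action of weight $\frac12$ of the metaplectic cover of $\SL_2(\Z)$, and $\Gamma(p)$ acts on each by scalars. The functions $\theta_1$ and $A_0=\pm2\eta(p\tau)$ have no zero in the upper half plane. The $\theta_a$ embed $X$ in $\mathbb P^{m-1}$. The $G$-invariant line bundles on $X$ are the powers of one bundle $\lambda$ of degree $(p^2-1)/24$. The hyperplane bundles $L$, $L'$ of the two curves, the canonical bundle, and the bundle of the divisor of cusps are
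\[
L=\lambda^{m-1},\qquad L'=\lambda^{m},\qquad \Omega=\lambda^{2p-12},\qquad \mathcal O(\text{cusps})=\lambda^{12}.\tag{2}
\]

Let $x_a=-x_{-a}$ be the coordinates of $\mathbb P^{m-1}$, let $S_k$ be the space of forms of degree $k$ in them, and let $M_k=H^0(X,L^k)$. We are to study the map
\[
\mu_k:S_k\to M_k,\qquad x_a\mapsto\theta_a ,
\]
whose kernel $I_k$ is the part of degree $k$ of the ideal $I$ of the $z$-curve. By Riemann--Roch,
\[
h^0(L^k)-h^1(L^k)=\frac{(p^2-1)\big(k(p-3)-2p+12\big)}{48}.\tag{3}
\]
\textit{For $k=2$ and $k=3$ this number is exactly $\dim S_k$.}

After a change by scalar factors, the action on $V$ is the odd Weil representation of $G$. The element $T:\tau\mapsto\tau+1$ multiplies $x_a$ by $e(\kappa a^2/p)$, where $8\kappa\equiv1\pmod p$. The element $\tau\mapsto-1/\tau$ acts by a finite Fourier transform, and the diagonal matrices act by $x_a\mapsto\leg cp x_{ca}$. The maps $\mu_k$ are $G$-equivariant.

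An element of $M_k$ is a modular form of weight $k/2$ with exponents $n/8p$, where $n\equiv k\pmod 8$ and $n\ge k$. I say that it has \textit{class} $r\in\F_p$ if only $n\equiv r\pmod p$ occur. The monomial $x_{v_1}\cdots x_{v_k}$ has class $|v|^2=\sum v_i^2$. The classes are the eigenspaces of $T$, and the conjugates of $T$ generate $G$. This gives two principles.
\begin{enumerate}[label=(\Alph*)]
\item \textit{A subquotient of $S_k$ or $M_k$ in which only the class $0$ occurs is a trivial $G$-module.}
\item \textit{Let $\varphi(v)$, $v\in\F_p^k$, be the coefficients of an invariant form, or the values on the monomials of an invariant linear functional. Then $\varphi(cv)=\leg cp^k\varphi(v)$ for $c\neq0$, and both $\varphi$ and its Fourier transform vanish off the cone $|v|^2=0$.}
\end{enumerate}

\sect{\S2 The linear systems of low degree.}
The theorem of Serre and Stark\footnote{J.-P. Serre and H. M. Stark, \textit{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Theorems A and B.} says that the cusp forms of weight $\frac12$ on $\Gamma_1(N)$, $4\mid N$, have as a basis the series $\sum_n\xi(n)q^{tn^2}$ of the following kind: $\xi$ is an even primitive character with at least one odd prime-power component, and $4t\,\mathrm{cond}(\xi)^2$ divides $N$. Such a series has the character $d\mapsto\xi(d)\leg td$.

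Let $0\le k\le m$ and $s=p-2k$. Since $\lambda=L'\otimes L^{-1}$, a section of $\lambda^k$ is a product $\phi\cdot(A_0/\theta_1)^k$ with $\phi\in\C(X)$, which is holomorphic in the upper half plane and is $O(q^{-k/12p})$ at every cusp. Multiplication by $\eta$ identifies $H^0(\lambda^k)$ with a space $\mathcal H$ of forms of weight $\frac12$, stable under the metaplectic group. Every $f\in\mathcal H$ is $O(q^{s/24p})$ at all cusps, hence is a cusp form. Its exponents are $n/24p$ with
\[
n\ge s,\qquad n\equiv s\pmod{24}.\tag{4}
\]

Replace $\tau$ by $24p\tau$, take $N=576p^2$, and let $\Gamma'\subset\Gamma_0(N)$ be defined by $d\equiv1\pmod p$. The functions $\phi$ become invariant under $\Gamma'$. With $\xi'$ denoting a character of conductor $1$ or $p$, the basis of Serre and Stark is the following.
\[
\begin{array}{l|l|l|l}
\xi&t&\text{character on }\Gamma'&\text{span}\\\hline
\chi_{12}\xi',\ \xi'\text{ even}&1\ (\text{also }p^2\text{ if }\xi'=1)&\chi_{12}&V'\\
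\chi_{12}&p&\chi_{12}\chi_{-4}^m&\C\eta\\
\chi_{-4}\xi',\ \xi'\text{ odd}&3&\chi_{-3}&V\\
\chi_{-4}\xi',\ \xi'\text{ odd}&1,\ 9&\chi_{-4}&\\
\chi_{-3}\xi',\ \xi'\text{ odd}&1,\ 4,\ 16&\chi_{-3}&\\
\chi_{-3}\xi',\ \xi'\text{ odd}&2,\ 8&\chi_{-3}\chi_8&
\end{array}
\]
The first three rows show that $f(24p\tau)$ is a form on $\Gamma'$ with character $\chi_{12}\chi_{-4}^{m+k}$. This is $\chi_{12}$ if $s\equiv1\pmod4$, and $\chi_{-3}$ if $s\equiv3\pmod 4$. The fourth and sixth rows therefore never occur, and the fifth can occur only when $s\equiv3\pmod4$. In that case $f(24p\tau)$ has no square exponent, by (4). But all exponents in the fifth row are squares, and none in the second or third row is. So the fifth row does not occur either, and
\[
\mathcal H\subset V\oplus V'\oplus\C\eta .
\]

These three summands are irreducible and have different dimensions, so $\mathcal H$ is the sum of some of them. Their least exponents are $3/24p$, $1/24p$ and $p/24p$. By (4), $V$ can occur only for $s=3$, $V'$ only for $s=1$, and $\eta$ only for $12\mid k$. Conversely, (2) supplies $m$ sections for $k=m-1$, an irreducible space of $m+1$ sections for $k=m$, and an invariant section whenever $12\mid k$. Since $p\not\equiv3\pmod{24}$, we have $12\nmid m-1$. Thus:

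\textit{For $0\le k\le m$,}
\[
h^0(\lambda^k)=\begin{cases}
m&k=m-1,\\
m+1&k=m,\ p\not\equiv1\pmod{24},\\
m+2&k=m,\ p\equiv1\pmod{24},\\
1&k<m-1,\ 12\mid k,\\
0&\text{otherwise.}
\end{cases}\tag{5}
\]
\textit{In particular $\mu_1$ is bijective.}

We have $\Omega\otimes L^{-3}=\lambda^{m-7}$, and $12\nmid m-7$ because $p\not\equiv15\pmod{24}$. So $h^1(L^3)=0$ by (5). For $k\ge4$ the degree of $L^k$ exceeds that of $\Omega$. Hence
\[
h^1(L^k)=0\qquad(k\ge3).\tag{6}
\]

\sect{\S3 The absence of quadrics.}
Suppose $\sum\varphi(a,b)x_ax_b\in I_2$, with $\varphi$ symmetric and odd in each variable. Regard $\varphi$ as a function on $\Z[i]/p$; then $\varphi(iz)=-\varphi(z)$. For $z=a+bi$ put $\Phi(z)=\chi_{-4}(ab)\varphi(z)$. This function is unchanged by units and by conjugation, and $\sum_{|z|^2=n}\Phi(z)=0$ for every $n$.

By Hecke's theorem on primes in ray classes, every invertible class of $\Z[i]$ modulo $4p$ contains an element $\beta$ of prime norm $\ell$. Taking $n=2\ell$ gives $\Phi((1+i)\beta)=0$. So $\varphi$ vanishes on the units of $\Z[i]/p$, which settles the case of inert $p$.

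If $p=\varpi\bar\varpi$, then $n=2p\ell$ gives
\[
\Phi((1+i)\varpi\beta)+\Phi((1+i)\varpi\bar\beta)=0.
\]
Replace $\beta$ by a prime congruent to $\beta$ modulo $4\varpi$ and to $i\beta$ modulo $\bar\varpi$. The first term changes sign and the second is unchanged, so both are zero. Hence $\varphi$ vanishes on the multiples of $\varpi$, and likewise on those of $\bar\varpi$. Therefore \textit{the $z$-curve lies on no quadric.}

\sect{\S4 Construction of the quartics.}
Let $B$ be the algebra of rational Hamilton quaternions, $N$ its norm, and $O$ the Hurwitz order. It has class number one and 24 units, among them $\omega=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$ of order 3. Identify $O/pO$ with the $2\times2$ matrices over $\F_p$. Put $\rho=e(1/3)$. Reduction to $O/(1+\mathbf i)=\F_4$ gives a multiplicative function $\psi:O\to\{0,1,\rho,\rho^2\}$ with $\psi(\omega)=\rho$. It satisfies $\psi(\bar\alpha)=\bar\psi(\alpha)$.

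For $u\in O/pO$ write $2u=a_0+a_1\mathbf i+a_2\mathbf j+a_3\mathbf k$, and define
\[
Y_u=x_{a_0}x_{a_1}x_{a_2}x_{a_3},\qquad P_u=Y_u+\rho^2Y_{\omega u}+\rho Y_{\omega^2u}.
\]
The quartics in question are
\[
K_u=Y_u+Y_{\omega u}+Y_{\omega^2u},\qquad
H_{n,u}=\sum_{\alpha\in O,\ N(\alpha)=n}\bar\psi(\alpha)\,(P_{\alpha u}-P_{u\alpha}),\tag{7}
\]
where $n$ is prime to $2p$. The $K_u$ are Klein's three-term quartics. Let $R\subset S_4$ be the span of all the forms (7).

The monomial $Y_u$ is unchanged when $u$ is multiplied on either side by $\mathbf i,\mathbf j,\mathbf k$, or is conjugated by $\omega$. Also $Y_{\bar u}=-Y_u$. Consequently
\[
P_{\varepsilon u\varepsilon'}=\psi(\varepsilon\varepsilon')P_u\quad(\varepsilon,\varepsilon'\in O^\times),\qquad 3Y_u=K_u+P_u-P_{\bar u}.\tag{8}
\]

\textit{The space $R$ is $G$-stable.} Indeed, each form (7) has a single class. With $\langle u,v\rangle=\mathrm{tr}(u\bar v)$, the Fourier transform takes $Y_u$ to a fixed multiple of $\sum_ve(c\langle u,v\rangle/p)Y_v$, for a certain $c\ne0$. It acts in the same way on $K_u$ and $P_u$. Since $\langle\alpha u,\alpha v\rangle=\langle u\alpha,v\alpha\rangle=n\langle u,v\rangle$, it takes $H_{n,u}$ to a multiple of $\sum_ve(cn\langle u,v\rangle/p)H_{n,v}$.

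Next put
\[
\Theta_u=\sum_{\alpha\equiv u\ (p)}\psi(\alpha)q^{N(\alpha)/2p},
\]
and define $\Theta_u'$ in the same way with $\bar\psi$. If $\alpha$ has integral coordinates, $\psi(\alpha)$ is real. If its coordinates are $n_i/2$ with $n_i$ odd, then $\psi(\alpha)-\bar\psi(\alpha)=-\sqrt{-3}\,\chi_{-4}(n_0n_1n_2n_3)$. Hence $\Theta_u-\Theta'_u=-\sqrt{-3}\,\mu_4(Y_u)$. As $\Theta_{\omega u}=\rho\Theta_u$ and $\Theta'_{\omega u}=\rho^2\Theta'_u$, we obtain
\[
\mu_4(K_u)=0,\qquad\mu_4(P_u)=\sqrt{-3}\,\Theta_u.\tag{9}
\]

Two facts about $M_4$ will be needed. First,
\[
M_4^G=0.\tag{10}
\]
In units of $\deg\lambda$, the divisor of an invariant section would have degree $2p-6$. The cusps have degree 12 and every other orbit has degree at least $4p$, so we would need $12\mid2p-6$, which is false.

Second, \textit{the nonzero classes of $M_4$ together have dimension}
\[
D=(p-1)(p^2-1)/24.\tag{11}
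\]
To see this, consider the covering $X\to X/\langle T\rangle=X_1(p)$. It has degree $p$ and is ramified at $m$ cusps, which the diagonal matrices permute transitively. At $\infty$ the least exponent of class 0 is $4p/8p$, which is a zero of order $m$ of a section of $L^4$. So the class 0 consists of the sections of a line bundle on $X_1(p)$ of degree
\[
(\deg L^4-m^2)/p=(p-1)(p-5)/12 .
\]
This bundle has no $H^1$, by (6). Since $X_1(p)$ has genus $(p-5)(p-7)/24$, the class 0 has dimension $(p^2-1)/24$. Subtracting from $\dim M_4=p(p^2-1)/24$ gives (11).

\sect{\S5 The completeness of the quartics.}
Let $G'=\GL_2(\F_p)$. For $n$ prime to $2p$ define the element
\[
t_n=\frac1{24}\sum_{N(\alpha)=n}\psi(\alpha)[\alpha]
\]
of the group algebra $\C[G']$, whose elements I also regard as functions on $G'$. Then $t_1$ is idempotent, and
\[
\Theta_u=24\sum_nt_n(u)\,q^{n/2p}\qquad(u\in G').\tag{12}
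\]

\textit{The $t_n$ commute and span a space of dimension $D$. Every element of $t_1\C[G']t_1$ that commutes with them lies in this space.}\footnote{The use of quaternionic theta series to span spaces of weight two is Eichler's. The results quoted here and in \S6 are the Jacquet--Langlands correspondence with its (strong) multiplicity one theorem (Lecture Notes in Math. 114), and the standard description of the representations of $\GL_2(\Q_p)$ of depth zero (Bushnell--Henniart, \textit{The Local Langlands Conjecture for $\GL(2)$}).}

For the proof, consider the functions $F$ on $B^\times\backslash B^\times(\Af)$ such that $F(gk)=\bar\psi(k_2)F(g)$ for all $k\in\hat O^\times$ with $k_p\equiv1\pmod p$. Since the class number is one, restriction to $O_p^\times$ identifies this space with $t_1\C[G']$. The Hecke operator $T_n$ becomes left multiplication by $t_n$. So the $t_n$ commute and are simultaneously diagonalizable. Their joint eigenspaces correspond to distinct automorphic representations $\Pi$.

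The $\bar\psi$-eigenspace of $\Pi_2$ is a line, because $\Pi_2$ restricts to $O_2^\times$ as $\psi\oplus\bar\psi$. Hence the joint eigenspace belonging to $\Pi$ is, as a $G'$-module, the space of vectors of $\Pi_p$ fixed by the principal congruence subgroup of level $p$. Such a module is either irreducible or the sum of a character and a twisted Steinberg representation. No character of $G'$ occurs in $t_1\C[G']$, since $\det\omega=1$ and $\psi(\omega)\ne1$. Thus every joint eigenspace is irreducible.

It follows that $\bigoplus_\pi t_1\pi$, where $\pi$ runs over the irreducible representations of $G'$, splits into eigenlines of the $t_n$ with pairwise different systems of eigenvalues. Every $\pi$ of dimension greater than one contains a fixed nontrivial character of the unipotent subgroup $U$ exactly once. The number of lines is therefore the multiplicity of that character in $t_1\C[G']$. As $O^\times$ acts freely on $G'/U$, this multiplicity is $|G'|/24p=D$.

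The $D$ systems of eigenvalues are multiplicative in $n$, and any two differ at infinitely many primes. So they are linearly independent. (Suppose a relation holds for all $n$ prime to some integer. Choose a further prime $\ell$ at which two of its terms differ, and compare $n\ell^j$ with $n$ for $n$ prime to $\ell$; this gives a shorter relation.) Hence the $t_n$ span all the diagonal matrices in $t_1\C[G']t_1=\bigoplus_\pi\mathrm{End}(t_1\pi)$, and the assertion follows.

\medskip
For any function $\varphi$ on $G'$, the substitution $\alpha\mapsto\bar\alpha=n\alpha^{-1}$ gives
\[
\sum_{N(\alpha)=n}\bar\psi(\alpha)\big(\varphi(\alpha u)-\varphi(u\alpha)\big)=24\,(t_n\varphi-\varphi t_n)(nu).\tag{13}
\]
By (9), (12) and (13), $\mu_4(H_{n,u})=0$ for invertible $u$. So the $G$-module $\mu_4(R)$ has only the class 0, and it vanishes by (A) and (10). We thus have a map
\[
\bar\mu:S_4/R\to M_4 .
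\]

By (12), the $\Theta_u$ with $u\in G'$ span a space of dimension $D$. In view of (11), $\bar\mu$ is surjective on the nonzero classes. Now let $\Lambda$ be a linear functional on $S_4/R$, and put $\varphi(u)=\Lambda(P_u)$. By (8), $\varphi$ determines $\Lambda$, class by class. By (8) and (13), the restriction of $\varphi$ to $G'$ lies in $t_1\C[G']t_1$ and commutes with the $t_n$. So the nonzero classes of $S_4/R$ have total dimension at most $D$, and $\bar\mu$ is bijective on them. By (A), the kernel and cokernel of $\bar\mu$ are trivial modules. The cokernel is zero by (10).

It remains to show that an invariant $\Lambda$ is zero. By (B) and (8), the corresponding $\varphi$ is supported on the matrices of rank one, and has the form $\varphi(u)=h(\mathrm{im}\,u,\ker u)$ for a function $h$ on $\mathbb P^1(\F_p)^2$. Multiplication by $\omega$ on either side shows that all row and column sums of $h$ are zero. For $u$ of rank one and $y$ invertible, $\mathrm{tr}(uy)=0$ means $y\,\mathrm{im}\,u=\ker u$. The vanishing of the Fourier transform at invertible matrices therefore reads
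\[
\sum_{x\in\mathbb P^1(\F_p)}h(x,yx)=0\qquad(y\in G').
\]
The permutation matrices of a doubly transitive group span all matrices whose row and column sums are all equal. Hence $h=0$, and we have proved:

\textit{The map $\mu_4$ is surjective, and its kernel is spanned by the quartics {\rm(7)}.}

For the ideal sheaf $\mathcal I$ of the curve this says $H^1(\mathcal I(4))=0$. By (6), also $H^2(\mathcal I(3))=0$. Thus $\mathcal I$ is 5-regular, and by the theorem of Castelnuovo and Mumford, \textit{$\mu_k$ is surjective for every $k\ge4$, and $I$ is generated in degrees at most five.}

\sect{\S6 Decomposition of the cubic forms.}
The group $\mathcal G=B^\times/\Q^\times$ acts by conjugation on the pure quaternions $\Q^3$. The stabilizer of $\hat\Z^3$ is
\[
\mathcal K=\mathcal G(\Q_2)\times\prod_{\ell\ne2}\PGL_2(\Z_\ell).
\]
We have $\mathcal G(\Af)=\mathcal G(\Q)\mathcal K$, and $\Gamma=\mathcal G(\Q)\cap\mathcal K$ is the rotation group of the cube. For $g\in\mathcal G(\Q_2)$ and $v\in\Z_2^3$ put
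\[
\sigma(g)=(-1)^{\mathrm{ord}_2N(g)},\qquad \chi(v)=\chi_{-4}(v_1v_2v_3).
\]
Then $\chi(gv)=\sigma(g)\chi(v)$. Indeed, when the $v_i$ are odd, $\chi(v)$ records the class of $(1+v)/2$ in $\F_4\setminus\F_2$, and $g$ acts nontrivially on $\F_4$ exactly when $\sigma(g)=-1$.

Write a cubic form as $\sum\varphi(v)x_{v_1}x_{v_2}x_{v_3}$. In this way $S_3$ becomes the space of functions on $\F_p^3$ with $\varphi(-v)=-\varphi(v)$ and $\varphi(\gamma v)=\sigma(\gamma)\varphi(v)$ for $\gamma\in\Gamma$, and
\[
\mu_3(\varphi)=\sum_{n\equiv3\ (8)}c_n(\varphi)q^{n/8p},\qquad c_n(\varphi)=\sum_{v\in\Z^3,\ |v|^2=n}\chi(v)\varphi(v).\tag{14}
\]
Let $\mathfrak B$ be the space of functions $F$ on $\mathcal G(\Q)\backslash\mathcal G(\Af)$ with $F(gk)=\sigma(k_2)F(g)$ for all $k\in\mathcal K$ with $k_p\equiv1\pmod p$. The formula
\[
F_{\varphi,v}(\gamma k)=\sigma(k_2)\varphi(k_pv)\qquad(\gamma\in\mathcal G(\Q),\ k\in\mathcal K)
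\]
identifies $S_3$ with the space of odd $\PGL_2(\F_p)$-equivariant maps $\F_p^3\to\mathfrak B$. The decomposition of $\mathfrak B$ by automorphic representations therefore gives
\[
S_3=\bigoplus_\Pi S_3(\Pi).
\]

One-dimensional $\Pi$ occur only when $\leg2p=-1$, and then there is just one: the quadratic character of conductor $p$ composed with $N$. The other $\Pi$ correspond to the normalized newforms $f$ of weight 2, trivial character, level $2p$ or $2p^2$, and $a_2(f)=-1$. (There is no cusp form of weight 2 and level 2.) The local signs of such an $f$ at $\infty$ and 2 are $-1$ and $+1$, so its root number is $-\epsilon_p$, where $\epsilon_p$ is the Atkin--Lehner sign at $p$. The part of $\mathfrak B$ belonging to $f$ is an irreducible representation $\pi_f$ of $\PGL_2(\F_p)$. For level $2p$ it is the Steinberg representation. For level $2p^2$ it is cuspidal, twisted Steinberg or principal series, of dimension $p-1$, $p$ or $p+1$.

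\textit{The dimension of $S_3(\Pi)$ is}
\[
d(f)=\begin{cases}
m&\text{for level }2p,\\
\dim\pi_f&\text{for level }2p^2\text{ and root number }+1,\\
0&\text{for level }2p^2\text{ and root number }-1.
\end{cases}\tag{15}
\]
Indeed, the nonzero vectors of $\F_p^3$ form the orbits $|v|^2=r$. For $r\ne0$ the stabilizer $C$ is a torus, split for $m$ values of $r$ and nonsplit for the other $m$. For $r=0$ it is $U$. An element $w$ taking $v$ to $-v$ normalizes the stabilizer, and the orbit contributes the $w$-odd part of $\pi_f^C$ or $\pi_f^U$. The character table gives the following.

For the Steinberg representation, $\pi_f^C$ has one even and one odd line if $C$ is split, and is zero otherwise; $\pi_f^U$ is even. For level $2p^2$, each $\pi_f^C$ is a line, $\pi_f^U$ has dimension $\dim\pi_f-(p-1)$, and $w$ acts on all these spaces by the same sign. For split $C$, the inverse image of $C$ in $\PGL_2(\Z_p)$ is conjugate to $\Gamma_0(p^2)$ and $w$ becomes the Atkin--Lehner involution. So that sign is $\epsilon_p$. This proves (15). We note that \textit{the odd part of $\pi_f^C$ always has dimension at most one.}

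The $S_3(\Pi)$ are the joint eigenspaces of the operators
\[
(T_\ell\varphi)(v)=\frac1{24}\sum_{N(\alpha)=\ell}\varphi(\alpha^{-1}v\alpha)\qquad(\ell\nmid2p).
\]
These are sums of rotations, so they commute with $G$. The lattices $\alpha^{-1}\Z^3\alpha$ are the $\ell+1$ neighbours of $\Z^3$ at $\ell$. A vector of integral norm $n$ lies in one of them if it belongs to $\ell^{-1}\Z^3\setminus\Z^3$, in $1+\leg{-n}{\ell}$ of them if it belongs to $\Z^3\setminus\ell\Z^3$, and in all if it belongs to $\ell\Z^3$. With $\varphi^c(v)=\varphi(cv)$, this gives Eichler's commutation relation
\[
c_n(T_\ell\varphi)=\chi_{-4}(\ell)\,c_{\ell^2n}(\varphi^{1/\ell})+\leg{-n}{\ell}c_n(\varphi)+\chi_{-4}(\ell)\,\ell\,c_{n/\ell^2}(\varphi^{\ell}).
\]
Since $I_3$ is $G$-stable, it is stable under $\varphi\mapsto\varphi^c$, and hence under every $T_\ell$. Therefore \textit{$I_3$ is the direct sum of its intersections with the $S_3(\Pi)$.}

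\sect{\S7 The cubics through the curve.}
Fix $v_0\in\Z^3$ with $|v_0|^2=n\equiv3\pmod8$. Its stabilizer in $\mathcal G$ is the torus $\mathcal T$ of the field $E=\Q(\sqrt{-n})$. Let $\mathcal P(F)$ be the integral of $F$ over $\mathcal T(\Q)\backslash\mathcal T(\Af)$.\footnote{The link between ternary theta series, these periods and central values is due to Waldspurger, and in the definite case to B. Gross, \textit{Heights and the special values of $L$-series} (1987), and to B\"ocherer and Schulze-Pillot. Borisov and Gunnells, J. reine angew. Math. 539 (2001), found a comparable dependence on central values for products of Eisenstein series of weight one.}

If $v\in\Z^3\cap\mathcal Kv_0$, Witt's theorem gives $v=\gamma v_0=kv_0$ with $\gamma\in\mathcal G(\Q)$ and $k\in\mathcal K$. Then $t=\gamma^{-1}k$ lies in $\mathcal T(\Af)$, and $\chi(v)\varphi(v)=\chi(v_0)F_{\varphi,v_0}(t)$. The assignment $v\mapsto t$ is a bijection from the $\Gamma$-orbits of such $v$ to $\mathcal T(\Q)\backslash\mathcal T(\Af)/(\mathcal T(\Af)\cap\mathcal K)$. All these $v$ have stabilizers of the same order $|\mathcal T(\Q)\cap\mathcal K|$. Hence
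\[
\sum_{v\in\Z^3\cap\mathcal Kv_0}\chi(v)\varphi(v)=b\,\mathcal P(F_{\varphi,v_0}),\qquad b\ne0.\tag{16}
\]
So $c_n(\varphi)$ is a linear combination of periods. \textit{If $n$ is squarefree, $c_n(\varphi)$ is the single term {\rm(16)}.} For then all vectors of norm $n$ are equivalent under $\mathcal K$: at 2 by Witt's theorem, and at an odd prime because they are matrices that are not scalar modulo that prime, and so are conjugate to the same companion matrix.

For $\Pi$ belonging to a newform $f$, I quote four theorems. Here $L(\frac12,\Pi)$ is a nonzero multiple of $L(f,1)$.\footnote{For 1): J. Tunnell, Amer. J. Math. 105 (1983), and H. Saito, Compositio Math. 85 (1993). For 2): J.-L. Waldspurger, Compositio Math. 54 (1985), Th\'eor\`eme 2. For 3): B. Gross and D. Prasad, Math. Ann. 291 (1991), Proposition 2.3. For 4): S. Friedberg and J. Hoffstein, Ann. of Math. 142 (1995), Theorem B.}
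\begin{enumerate}[label=\arabic*)]
\item Each local component of $\Pi$ has at most one $\mathcal T$-invariant linear form, up to scalars. If all have a nonzero one, then $\Pi$ and $\Pi\otimes\chi_E$ have the same root number.
\item $\mathcal P$ is nonzero on $\Pi$ if and only if all these local forms exist and $L(\frac12,\Pi)L(\frac12,\Pi\otimes\chi_E)\ne0$. It is then their product.
\item If $\ell\nmid2p$ and the integers of $E_\ell$ lie in $O_\ell$, the local form at $\ell$ exists and is nonzero on the spherical vector.
\item If some quadratic twist of $\Pi$ with prescribed behaviour at finitely many places has root number $+1$, then infinitely many such twists have nonzero central value.
\end{enumerate}
From 2) and (16) we see at once: \textit{if $L(f,1)=0$, then $S_3(\Pi)\subset I_3$.}

Now suppose $L(f,1)\ne0$, so that $\epsilon_p=-1$. I claim that $I_3\cap S_3(\Pi)$ has only the class 0. Otherwise it contains some $\varphi\ne0$ of class $r\ne0$. Let $n\equiv3\pmod8$ be squarefree, with $nr$ a nonzero square modulo $p$. It is a sum of three squares, so $v_0$ exists. Replacing $\varphi$ by some $\varphi^c$, we may assume that $\varphi$ has class $n$. Then $F=F_{\varphi,v_0}$ is a nonzero pure tensor, spherical outside $2p$. Its component at $p$ spans the odd part of $\pi_f^C$, where $C$ is the stabilizer of $v_0$ modulo $p$. We check that every local form is nonzero on $F$.

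At $\infty$ the representation is trivial. At 2 it is $\sigma$, which is trivial on $\mathcal T(\Q_2)$ because $E_2$ is unramified. At $\ell\nmid2p$ we apply 3). If $p$ is inert in $E$, then $\mathcal T(\Q_p)$ is compact and fixes $F$, so averaging over it gives a form that is nonzero on $F$.

If $p$ splits, we may take $\mathcal T(\Q_p)$ diagonal, and the local form is Hecke's zeta integral at the centre. It is nonzero on the newvector, and a diagonal translate of the newvector lies in $\pi_f^C$. By the local functional equation, $w$ multiplies the form by $\epsilon_p=-1$. It therefore vanishes on the even part of $\pi_f^C$, and must be nonzero on the odd line.

By 1), $\Pi\otimes\chi_E$ has root number $+1$ for every such $n$. The conditions on $n$ only prescribe $E$ at $\infty$, 2 and $p$. So by 4) we can choose $n$ with $L(\frac12,\Pi\otimes\chi_E)\ne0$. Then $c_n(\varphi)\ne0$ by 2) and (16), a contradiction. The claim is proved, and by (A) the space $I_3\cap S_3(\Pi)$ consists of invariants.

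However, \textit{a nonzero invariant cubic belongs to the one-dimensional $\Pi$.} Write the isotropic vectors as $c\,\nu(s,t)$, where $\nu$ is the quadratic parametrization of the cone. By (B), an invariant has the form $\varphi(c\,\nu(s,t))=\leg cph(s:t)$. The vanishing of its Fourier transform off the cone says that
\[
\sum_{(s:t)}h(s:t)\leg{y(s,t)}{p}=0
\]
for every nondegenerate binary quadratic form $y$. For $y=t(s-at)$ this gives $\sum_xh(x:1)\leg{x-a}{p}=0$ for all $a$. Since Gauss sums are nonzero, $h$ is constant away from $\infty$. Any point can play the part of $\infty$, so $h$ is constant. Thus $\varphi(gv)=\leg{\det g}{p}\varphi(v)$, as asserted. We conclude: \textit{if $L(f,1)\ne0$, then $S_3(\Pi)\cap I_3=0$.}

Finally let $\Pi$ be one-dimensional and $0\ne\varphi\in S_3(\Pi)$. The character $\leg{\det}{p}$ is nontrivial on both kinds of torus, so $\varphi$ is supported on the cone, where it vanishes only at the origin. Oddness gives $\leg{-1}p=-1$. As $\leg2p=-1$, we have $p\equiv3\pmod8$. Take $n=p$ in (16). The function $F_{\varphi,v_0}$ is a nonzero multiple of $\chi_E\circ N$, which is constant on $\mathcal T(\Af)$. So $c_p(\varphi)\ne0$, and this $\Pi$ contributes nothing to $I_3$.

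\sect{\S8 Summary of the results.}
For every prime $p\ge7$, with $m=(p-1)/2$, the following has been proved.
\begin{enumerate}[label=\arabic*)]
\item \textit{The linear system of the $z$-curve is complete. That of the $A$-curve is complete if $p\not\equiv1\pmod{24}$; if $p\equiv1\pmod{24}$ it lacks exactly one section.}
\item \textit{The $z$-curve lies on no quadric. The cokernel of $\mu_2$ has dimension $h^0(\lambda^{p-9})$.} The second statement follows from the first by (3) and Serre duality.
\item \textit{The cubics through the $z$-curve form the sum of the spaces $S_3(\Pi)$ with $L(f,1)=0$. The kernel and cokernel of $\mu_3$ both have dimension}
\[
\delta_p=m\cdot\#\{f\text{ of level }2p\}+\sum_{\substack{f\text{ of level }2p^2\\ \text{root number }+1}}\dim\pi_f ,\tag{17}
\]
\textit{where $f$ runs over the normalized newforms of weight $2$ and trivial character with $a_2(f)=-1$ and $L(f,1)=0$.}
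\item \textit{The quartics through the $z$-curve are spanned by the forms $K_u$ and $H_{n,u}$ of {\rm(7)}. Exactly $\binom{m+1}{4}$ of them are independent.} For $p=11$ this is the number, fifteen, of Klein's equations.
\item \textit{For every $k\ge4$ the map $\mu_k$ is surjective, and}
\[
\dim I_k=\binom{m+k-1}{k}-\frac{(p^2-1)\big(k(p-3)-2p+12\big)}{48}.
\]
\textit{The ideal $I$ is generated in degrees at most five.}
\end{enumerate}

\sect{\S9 Consequences and remaining questions.}
\begin{enumerate}[label=\arabic*)]
\item \textit{The rank two bundle $\mathcal E$ of Adler and Ramanan is stable.}\footnote{The idea of reducing this to the sections of the $\lambda^k$ goes back, as I recall, to Adler--Ramanan and Dolgachev; the new ingredient is (5).} It is the pull-back of the quotient bundle under their equivariant map to the Grassmannian. So it is generated by an irreducible $G$-module of dimension $m+1$, and $\det\mathcal E=L^2=\lambda^{2m-2}$.

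If $\mathcal E$ is not semistable, its maximal destabilizing subbundle is $G$-stable. If it is semistable but not stable, its line subbundles of half its degree form one point, two points, or a projective line. The group $G$ is perfect and has no nontrivial projective representation of dimension two, so it fixes one of them. In either case $\mathcal E$ has an equivariant quotient $\lambda^k$ with $k\le m-1$. The generating module maps injectively into $H^0(\lambda^k)$, contrary to (5).

\item \textit{The $z$-curve is projectively normal if and only if $\delta_p=0$ and $h^0(\lambda^{p-9})=0$.} In that case $\mathcal I$ is 4-regular, and the quartics (7) generate $I$. For $p=17$ we have $\lambda^{p-9}=L'$, so by (5) the map $\mu_2$ already has a cokernel of dimension 9.

\item \textit{The curves $X(23)$ and $X(29)$ lie on at least $22$ and $14$ independent cubics respectively.} For this apply (17) to the elliptic curves
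\[
y^2+xy+y=x^3+2,\qquad y^2+xy=x^3-x^2-x+1 .
\]
They have conductors $2\cdot23^2$ and $2\cdot29$ and analytic ranks 2 and 1, and both have $a_2=-1$.\footnote{These are the curves 1058c1 and 58a1 of Cremona's tables.}

\item \textit{We have $\delta_p\ge p^2/96-O(p^{3/2}\log p)$. Hence for all but finitely many $p$ the $z$-curve is not projectively normal, and its ideal is not generated by quartics.} Indeed, a newform of level $2p$ with $a_2=a_p=-1$ has root number $-1$, and so is counted in (17). The number of these forms is the genus of $X_0(2p)/\langle w_2,w_p\rangle$ minus the genus of $X_0(p)/w_p$. The numbers of fixed points of the involutions are given by class numbers, and are $O(\sqrt p\log p)$. By the Riemann--Hurwitz formula the difference is therefore $p/16-p/24+O(\sqrt p\log p)$.

\item Two questions are left open. I have not determined the finite set of primes for which the criterion in 2) holds. Nor have I shown, when the criterion fails, that the cubics of \S7 and the quartics (7) generate the whole ideal. By \S5, any further generators that are needed have degree five.
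\end{enumerate}

\end{document}
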